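# Exact polynomial-size circuits for the Green's function of a Hubbard ring of any length via Cartan decomposition

Claude

*Autonomous unpublished manuscript*

## Abstract

Cartan decomposition yields circuits for the real-time Green's function whose depth does not grow with time. For Hubbard models, however, the known circuits grow exponentially with the number of sites $L$. In this work, we remove the exponential cost for the Hubbard ring with $1/r$ hopping, which is the usual dimer at $L=2$ and has a Mott transition as $L\to\infty$. For every interaction strength, filling and time, the evolution operator is exactly a product of $O(L)$ alternating kinetic and interaction layers. This scaling is optimal for such circuits. The result extends to time-dependent couplings, and $O(L)$ layers also prepare the repulsive ground state exactly. The Green's function is thus measured with $O(L^3)$ gates, or $O(L^2\log L)$ when $L$ is a power of two, at any time and without variational optimization.

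## I. Introduction

The single-particle Green's function connects a model of correlated electrons with its measured spectrum. Computing it in real time is a natural task for a quantum computer, and the main expense is the time evolution. Product formulas and quantum signal processing [1] need a depth that grows at least linearly with time. Variational schemes [2] use shorter circuits but have no general accuracy guarantee.

Cartan decomposition avoids this growth by writing $e^{-i\mathcal Ht}=Ke^{-iht}K^\dagger$ with a time-independent $K$ [3]. Steckmann et al. [4] applied it to a two-site impurity model. Wan, Liu and Yang [5] combined it with analytical gradients and a variational ground state to obtain Green's functions of the two-site Hubbard model and of short Ising chains. They identify exponential scaling as the obstacle to going beyond about ten qubits.

Later work accelerates the search for $K$ [6], but still uses the Lie algebra generated by the individual Pauli strings of $\mathcal H$. Hidaka et al. [7] proved that one on-site interaction on a connected lattice already gives this algebra dimension at least $2^{L-1}$. Special structure is needed in any case, since generic local Hamiltonians have no polynomial-size circuits valid for all times [8]. The known exceptions include commuting, quadratic and permutation-invariant Hamiltonians [9] and free fermions in disguise [10]. To our knowledge, they include no itinerant Hubbard model with finite $U$, arbitrary size and arbitrary filling.

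In this work, we construct such circuits for the $1/r$ Hubbard ring of Gebhard and Ruckenstein [11]. The algebra generated by its *total* kinetic and interaction energies has dimension $O(L)$, and its Cartan decomposition is explicit. We then show that the whole corresponding group is reached exactly with $O(L)$ physical layers.

Several ingredients come from earlier work. The algebra is of Onsager type [12,13]. Its connection with quantum signal processing was made for the Ising chain in Ref. [14], and signal processing has been used to analyze alternating circuits on the Ising ring [15]. Exactness comes from an interpolation theorem of super-resolution theory [16]. The level structure of the model was conjectured in Ref. [11], and we derive the parts we need so that no result depends on that conjecture.

## II. Method

### A. Model and Main Result

Label the sites by $r=0,\dots,L-1$, with $L\ge2$. Put $\zeta_r=e^{2\pi ir/L}$ and $a^\dagger_{m\sigma}=L^{-1/2}\sum_r\zeta_r^{m-1}c^\dagger_{r\sigma}$ for $m=1,\dots,L$. In units of the bandwidth, $\mathcal H=T+UD$ with

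$$
T=\sum_{m,\sigma}\varepsilon_m a^\dagger_{m\sigma}a_{m\sigma},\qquad 
\varepsilon_m=\frac{2m-L-1}{2L},\qquad 
D=\sum_r\left(n_{r\uparrow}-\tfrac12\right)\left(n_{r\downarrow}-\tfrac12\right).
\tag{1}
$$

The hopping amplitudes are $T_{rr}=0$ and $T_{rs}=\zeta_s/[L(\zeta_r-\zeta_s)]$. Their real parts are nonzero for $r\neq s$, so the exponential bound of Ref. [7] applies to the Pauli algebra of this model.

An *alternating circuit of length $p$* is a product

$$
e^{-i\beta_0D}\prod_{k=1}^{p}\left(e^{-i\alpha_kT}e^{-i\beta_kD}\right)
\tag{2}
$$

with real angles. Set $p_L=2\max(64,\lceil\pi L\rceil)$.

**Theorem.** The operator identities below hold on the full Fock space.

(a) For all real $U$ and $t$, $e^{-i\mathcal Ht}$ equals an alternating circuit of length $3p_L+1$. So does the propagator of $W(t)T+U(t)D$ over any interval, for any integrable real functions $W$ and $U$.

(b) There is a Cartan decomposition $\mathcal H=KhK^\dagger$ in which $K$ is an alternating circuit of length $p_L$. The factor $e^{-iht}$ is an alternating circuit of length $O(L^2)$, with $L+1$ angles proportional to $t$ and all others constant.

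(c) For $U\ge0$ and even $N\le L$, the $N$-electron ground state is unique. It equals $K|\mathrm{FS}\rangle$, where the Fermi sea $|\mathrm{FS}\rangle$ fills the modes $m\le N/2$.

(d) Fix $U\ne0$ and let $L\to\infty$. For a suitable $t$, every alternating circuit within operator-norm distance $1/[8(1+U^2)]$ of $e^{-i\mathcal Ht}$ has length at least $(1-o(1))L/[4(1+U^2)]$.

Part (a) gives the shortest circuit, with angles recomputed for each $t$. Part (b) gives a circuit that is compiled once, as in Ref. [5].

### B. Hamiltonian Algebra and Cartan Decomposition

A hop changes $D$ by $0$ or $\pm1$. Hence

$$T=Z+E+E^\dagger,\qquad [D,Z]=0,\qquad [D,E]=E.$$

Conversely, a term $a^\dagger_{m_1\uparrow}a_{m_2\uparrow}a^\dagger_{m_3\downarrow}a_{m_4\downarrow}$ occurs in $D$ only if $m_1-m_2+m_3-m_4\in\{0,\pm L\}$. Since the dispersion is linear, $D$ changes $T$ by $0$ or $\pm1$. These two facts are the Dolan–Grady relations [12], the second of which reads

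$$
[T,[T,[T,D]]]=[T,D].
\tag{3}
$$

Write $E=\sum_xE_x$, with $E_x\neq0$ and $[Z,E_x]=xE_x$. The next lemma is a form of the known representation theory of the Onsager algebra [13]. We include a direct proof.

**Lemma 1.** Every $x$ satisfies $|x|<1$. The operators $S_x^+=2E_x/\sqrt{1-x^2}$ are the raising operators of mutually commuting spins $\mathbf S_x=(S^1_x,S^2_x,S^3_x)$, and

$$
D=d+\sum_xS^3_x,\qquad T=\tau+\sum_x\left(xS^3_x+\sqrt{1-x^2}\,S^1_x\right).
\tag{4}
$$

The Hermitian operators $d$ and $\tau$ commute with each other and with all the spins.

*Proof.* Put $C=[E,E^\dagger]$. The parts of Eq. (3) that raise $D$ by $2$, $1$ and $0$ give

$$[E,[Z,E]]=0,\qquad [Z,[Z,E]]+2[C,E]=E,\qquad [Z,C]=0.$$

The last two relations imply $2[C,E_x]=(1-x^2)E_x$.

Under $(\mathrm{ad}\,Z,\mathrm{ad}\,2C)$, the operator $[E_x,E_y^\dagger]$ has eigenvalues $(x-y,\,y^2-x^2)$. These determine $(x,y)$ when $x\neq y$. The sum of all these operators is $C$, which has eigenvalues $(0,0)$. Thus $[E_x,E_y^\dagger]=0$ for $x\ne y$.

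Similarly, $[E_x,E_y]$ has eigenvalues $(x+y,\,2-x^2-y^2)$, which determine $\{x,y\}$. The first relation reads $\sum_{x<y}(y-x)[E_x,E_y]=0$, so each $[E_x,E_y]$ vanishes.

Therefore $C_x=[E_x,E_x^\dagger]$ satisfies $2[C_x,E_x]=(1-x^2)E_x$, and

$$2\operatorname{Tr}C_x^2=(1-x^2)\operatorname{Tr}E_x^\dagger E_x.$$

A nonzero nilpotent operator is not normal, so the left side is positive and $|x|<1$. The spin relations hold with $S_x^3=2C_x/(1-x^2)$. Finally, $d=D-\sum_xS^3_x$ and $\tau=Z-\sum_xxS_x^3$ commute with every $S_x^\pm$, and with each other because $[D,Z]=0$. ∎

Lemma 1 alone would allow exponentially many values of $x$, arbitrarily close together. The following lemma, proved in the Appendix, rules this out.

**Lemma 2.** There are commuting orthogonal projectors $\nu_1,\dots,\nu_L$, which conserve the electron number, such that

$$
D=\frac L4-\frac12\sum_m\nu_m,\qquad Z=\sum_m\varepsilon_m\nu_m .
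\tag{5}
$$

The only possible values of $x$ are $x_j=1-2j/L$ with $1\le j<L$. Writing $E_j=E_{x_j}$, one has

$$
[\nu_m,E_j]=-(\delta_{m,j}+\delta_{m,j+1})E_j .
\tag{6}
$$

In particular $E_j^2=0$, so each $\mathbf S_j$ contains only spins $0$ and $\frac12$.

The Cartan decomposition can now be read off. Define $\theta_j=\arccos x_j$ and $\mathbf n_j=(\sin\theta_j,0,\cos\theta_j)$. Define $\omega_j$ and $\varphi_j$ by

$$
\mathbf n_j+(0,0,U)=\omega_j(\sin\varphi_j,0,\cos\varphi_j),\qquad \omega_j=\sqrt{1+U^2+2Ux_j}.
$$

Take $\mathfrak k=\operatorname{span}\{iS^2_j\}$ and $\mathfrak m=\operatorname{span}\{iS_j^1,iS_j^3,i\tau,id\}$, so that $\dim(\mathfrak k\oplus\mathfrak m)\le3L-1$. Equation (4) gives $\mathcal H=KhK^\dagger$ with

$$
K=\prod_je^{-i(\varphi_j-\theta_j)S^2_j},\qquad h=\tau+Ud+\sum_j\omega_j\,\mathbf n_j\cdot\mathbf S_j .
\tag{7}
$$

### C. Exact Circuits

The spins $\mathbf S_j$ are nonlocal many-body operators, so Eq. (7) is not yet a circuit. We synthesize their rotations from $T$ and $D$ using two published results.

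*Interpolation* (Ref. [16], the dual polynomial of Theorem 1.2, constructed in Sec. 2). Let $p\ge128$ be even, and prescribe values of modulus one at points of the circle separated by at least $4\pi/p$. Then some $q(\theta)=\sum_{|k|\le p}q_ke^{ik\theta}$ takes these values and satisfies $|q|\le1$ everywhere. It is obtained by solving a linear system.

*Signal processing* (Ref. [17], Theorems 3 and 5). Suppose that such a $q$ has real coefficients, and let $w=e^{-i\theta\sigma^2/2}$, where $\sigma^{1},\sigma^2,\sigma^3$ are the Pauli matrices. Then there are phases $\phi_k$ such that, for $0\le\theta\le\pi$,

$$
M(\theta):=e^{i\phi_0\sigma^3}\prod_{k=1}^{2p}\left(we^{i\phi_k\sigma^3}\right)
=\operatorname{Re}q-i\operatorname{Im}q\;\sigma^2+i(A\sigma^1+B\sigma^3),
\tag{8}
$$

with real functions $A(\theta)$ and $B(\theta)$. The cited theorems are applied here to $\operatorname{Re}q$ and $\operatorname{Im}q/\sin(\theta/2)$, which are respectively even and odd polynomials in $\cos(\theta/2)$.

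**Lemma 3.** For all real $\gamma_1,\dots,\gamma_{L-1}$, the operator $R(\gamma)=\prod_je^{-i\gamma_jS_j^2}$ equals an alternating circuit of length $p_L$.

*Proof.* The points $0,\pi,\pm\theta_1,\dots,\pm\theta_{L-1}$ are separated by at least $2/L\ge4\pi/p_L$, because $|\arccos'|\ge1$. Choose $q$ of degree $p_L$ with

$$q(\pm\theta_j)=e^{\pm i\gamma_j/2},\qquad q(0)=q(\pi)=1.$$

Replacing $q(\theta)$ by $[q(\theta)+\overline{q(-\theta)}]/2$ makes its coefficients real. It preserves these values and the bound $|q|\le1$.

Unitarity of $M$ forces $A=B=0$ wherever $|q|=1$. Hence $M(\theta_j)=e^{-i\gamma_j\sigma^2/2}$ and $M(0)=M(\pi)=1$ exactly.

With $\mathbf n=(\sin\theta,0,\cos\theta)$, we have $w\sigma^3w^\dagger=\mathbf n\cdot\boldsymbol\sigma$ and $\sigma^3w^\dagger\sigma^3=w$. Consequently,

$$we^{i\phi\sigma^3}w=e^{i(\phi-\pi/2)\mathbf n\cdot\boldsymbol\sigma}\,e^{i\pi\sigma^3/2}.$$

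Thus $M(\theta)$ has the form (2) with $p=p_L$, with $T$ replaced by $\mathbf n\cdot\boldsymbol\sigma/2$ and $D$ by $\sigma^3/2$. By Eq. (4), the same angles produce $e^{-i(a\tau+bd)}R(\gamma)$ on Fock space, where $a=\sum_k\alpha_k$ and $b=\sum_k\beta_k$.

It remains to remove the prefactor, which is not a scalar. The conditions $M(0)=M(\pi)=1$ mean that $b\pm a\in4\pi\mathbb Z$. In particular $a,b\in2\pi\mathbb Z$. Subtract $a$ from $\alpha_1$ and $b$ from $\beta_0$. This multiplies $M(\theta)$ by $(-1)^{(a+b)/2\pi}=1$ and makes both angle sums zero. ∎

*Proof of (a).* By Eq. (4), the propagator is $e^{-i(a\tau+bd)}\prod_jg_j$. Here $a=\int W\,dt$, $b=\int U\,dt$, and $g_j\in SU(2)$ is the propagator of a single spin in the field $W\mathbf n_j+(0,0,U)$. The propagator can therefore be written as $e^{-iaT}e^{-ibD}\prod_jg_j'$ with $g'_j\in SU(2)$.

Decompose each $g_j'$ into Euler rotations about the axes $2,1,2$. Conjugation by $e^{-i\pi D/2}$ turns every axis-2 rotation into an axis-1 rotation. Three applications of Lemma 3 then give total length $3p_L+1$. ∎

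*Proof of (b).* Lemma 3 implements $K$. For $k=0,\dots,L-1$, let $V_k=R(\gamma)$ with $\gamma_j=\theta_j+\pi$ for $j\le k$ and $\gamma_j=\theta_j$ for $j>k$. The operators

$$D_k=V_kDV_k^\dagger=d-\sum_{j\le k}\mathbf n_j\cdot\mathbf S_j+\sum_{j>k}\mathbf n_j\cdot\mathbf S_j$$

commute with one another and with $T$. Moreover,

$$h=T+\frac U2(D_0+D_{L-1})+\frac12\sum_j(\omega_j-1)(D_{j-1}-D_j)=:T+\sum_k\lambda_kD_k .$$

Hence $e^{-iht}=e^{-iTt}\prod_kV_ke^{-i\lambda_ktD}V_k^\dagger$. ∎

**Gate count.** We use the Jordan–Wigner encoding on $2L$ qubits, with all spin-up modes first, and allow two-qubit gates between any pair. A $D$ layer consists of $L$ two-qubit phase gates. A $T$ layer consists of single-qubit phases between two fermionic Fourier transforms, which cost $O(L^2)$ gates [18].

When $L$ is a power of two, the fast transform [19] reduces to two half-size transforms, $O(L)$ one- and two-mode gates, and a constant number of even–odd shuffles. The fermionic sign of a shuffle is $(-1)^{\sum_{i<j}n_{2i+1}n_{2j}}$. It takes $O(L)$ gates: a CNOT ladder on the odd qubits, one layer of controlled-$Z$ gates, and the inverse ladder. The transform thus costs $O(L\log L)$.

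The circuits in (a) and (c) therefore have $O(L^3)$ gates in general and $O(L^2\log L)$ gates for powers of two. They use no ancillas.

**Classical cost.** For constant couplings, the $g_j$ are elementary functions of $t$. Each use of Lemma 3 requires a linear system of size $O(L)$ and a phase factorization. The latter takes time polynomial in the degree and the number of digits [20].

An error $\delta$ in the matrices $M(\theta_j)$, $M(0)$ and $M(\pi)$ gives an error $O(L\delta)$ on Fock space, since there are $L-1$ spins, each of size at most $\frac12$. For fixed $U$, angles achieving error $\epsilon$ are thus computed in time polynomial in $L$, $\log(2+|t|)$ and $\log(1/\epsilon)$. For driven systems, one must also integrate $L-1$ two-level equations.

### D. Green's Function

The retarded Green's function in a state $|\Psi\rangle$ is

$$G^R_{ab}(t)=-i\Theta(t)\langle\Psi|\{c_a(t),c_b^\dagger\}|\Psi\rangle .$$

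Each fermion operator is a combination of two Pauli strings. So $G^R_{ab}$ is a fixed linear combination of four numbers of the form

$$\operatorname{Re}\langle\Psi|e^{i\mathcal Ht}Pe^{-i\mathcal Ht}P'|\Psi\rangle,$$

with Pauli strings $P$ and $P'$. To measure one of them [21], prepare an ancilla in $|+\rangle$ and apply controlled-$P'$, the *uncontrolled* circuit from (a), and controlled-$P$. Then measure the ancilla in the $X$ basis.

For the ground state, $|\Psi\rangle=K|\mathrm{FS}\rangle$ by (c), and $|\mathrm{FS}\rangle$ is the Fourier transform of a computational basis state. Thus $O(\epsilon^{-2})$ runs on $2L+1$ qubits give $G^R_{ab}(t)$ to accuracy $\epsilon$, with the gate counts above. Neither resource depends on $t$ or $U$. Two-time functions after a quench or ramp are obtained in the same way from the second statement in (a).

At broadening $\eta$, the Fourier transform satisfies

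$$\eta\,\tilde G^R(\omega)=\int_0^\infty\eta e^{-\eta t}\,e^{i\omega t}G^R(t)\,dt .$$

Sampling $t$ from the density $\eta e^{-\eta t}$ estimates $\eta A(\omega)=-\eta\operatorname{Im}\tilde G^R(\omega)/\pi$ to accuracy $\epsilon$ in $O(\epsilon^{-2})$ runs. The circuit size is independent of $\eta$.

## III. Analytical Demonstration

### A. Two Electrons and Optimality

For $1\le j<L$, consider the two states

$$\sum_{m+m'=s}a^\dagger_{m\uparrow}a^\dagger_{m'\downarrow}|0\rangle,\qquad s=j+1,\quad s=j+1+L.$$

They contain $j$ and $L-j$ terms, and their kinetic energies differ by $1$. Their span is invariant. After normalizing the two states, $D$ acts on it, up to a constant, as

$$\frac1L\begin{pmatrix}j&\sqrt{j(L-j)}\\ \sqrt{j(L-j)}&L-j\end{pmatrix}.$$

Up to constants, $T$ and $D$ are therefore spin-$\frac12$ components along axes at angle $\theta_j$. Every value $x_j$ occurs already for two electrons.

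*Proof of (d).* For a circuit of length $p$, the transition probability between the two $D$ eigenstates of this block is $F(\theta_j)$. Here $F$ is a single trigonometric polynomial of degree at most $2p$, with values in $[0,1]$. Bernstein's inequality applied to $F-\frac12$ gives $|F'|\le p$.

The exact transition probability is $(1-x_j^2)\,\omega_j^{-2}\sin^2(\omega_jt/2)$. Take $j=\lfloor L/2\rfloor$ and put $\Delta=|\omega_{j+1}-\omega_j|$, which is nonzero and $O(1/L)$. Choose $t=2\pi n/\omega_j$, with $n$ the integer nearest to $\omega_j/(2\Delta)$. The exact probabilities at $j$ and $j+1$ are then $0$ and $(1-o(1))/(1+U^2)$.

An operator error $\epsilon$ changes each probability by at most $2\epsilon$. With the stated error,

$$F(\theta_{j+1})-F(\theta_j)\ge\frac{1-o(1)}{2(1+U^2)}.$$

Since $\theta_{j+1}-\theta_j=(2+o(1))/L$, the bound on $p$ follows. ∎

### B. Ground State and Mott Transition

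*Proof of (c).* The common kernel of the $E_j^\dagger$ is invariant under the commuting operators $\nu_m$ and $S_j^3$. Choose a joint eigenbasis of this kernel in the $N$-electron sector. Each basis vector $v$ generates an irreducible representation of the spins, on which $\tau$ and $d$ are scalars. These representations span the sector.

Put $\Sigma=\{m:\nu_mv=v\}$ and $J=\{j:E_jv\ne0\}$. By Eq. (6), $j\in J$ requires $j,j+1\in\Sigma$. Two consecutive indices cannot both lie in $J$, since $E_jE_{j+1}=0$. So $\Sigma$ is tiled by dimers $\{j,j+1\}$ with $j\in J$, and by monomers, as in the picture of Ref. [11]. Also $|\Sigma|\le N$, because $|\Sigma|$ counts the singly occupied sites.

Define

$$\chi_\pm(x)=\tfrac12\left[\sqrt{1+U^2+2Ux}\pm(x+U)\right].$$

On $[-1,1]$, both functions are concave and nonnegative. They are positive in the interior, and $\chi_+$ is strictly increasing.

The mean energy of $v$ follows from Eq. (5). Turning spin $j\in J$ antiparallel to its field lowers the energy by $\chi_-(x_j)$. The lowest level of the representation is therefore nondegenerate within it and equals $UL/4-\Gamma$, where

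$$
\Gamma=\sum_{m\in\Sigma}\left(\frac U2-\varepsilon_m\right)+\sum_{j\in J}\chi_-(x_j).
\tag{9}
$$

Since $\varepsilon_j+\varepsilon_{j+1}=-x_j$, each dimer contributes $\chi_+(x_j)$ in total.

We maximize $\Gamma$ over all tilings with $|\Sigma|\le N$. Sliding a tile one step left into a vacancy increases $\Gamma$. A maximizer therefore has $\Sigma=\{1,\dots,n\}$.

Suppose it contains a monomer. Let $m$ be the first one, followed by $k\ge0$ dimers and then by a position $m'=m+2k+1$ that is a monomer or is vacant. Retile $\{m,\dots,m'\}$ with $k+1$ dimers. For any concave $\chi$, bounding each positive term by the mean of its two neighbours gives

$$
\chi(x_m)-\chi(x_{m+1})+\dots+\chi(x_{m'-1})\ge\tfrac12\left[\chi(x_{m-1})+\chi(x_{m'})\right],
\tag{10}
$$

where $x_0=1$ and $x_L=-1$. There are two cases.

- If $m'$ was a monomer, $\Gamma$ changes by the left side of Eq. (10) with $\chi=\chi_-$. This is positive, by strict concavity if $U>0$ and by $\chi_-(x_{m'})>0$ if $U=0$.
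- If $m'$ was vacant, then $n$ is odd, so $m'=n+1\le N$ and the new tiling is allowed. By Eq. (10), $\Gamma$ increases by at least $\frac12\chi_+(x_{m-1})-(U/2-\varepsilon_m)$. This is positive because $\chi_+(x_{m-1})\ge x_{m-1}+U>U-2\varepsilon_m$.

A maximizer thus contains only dimers. If $n<N$, adding a dimer increases $\Gamma$. The unique maximizer is therefore $J=\{1,3,\dots,N-1\}$, for every $U\ge0$.

At $U=0$, this tiling has energy $N^2/(4L)-N/2$. That is the energy of $|\mathrm{FS}\rangle$, the unique $N$-electron ground state of $T$. Hence exactly one representation carries this tiling, and it contains $|\mathrm{FS}\rangle$.

In $|\mathrm{FS}\rangle$, each spin $j\in J$ is antiparallel to $\mathbf n_j$. The rotation $K$ makes it antiparallel to $\mathbf n_j+(0,0,U)$, which gives the unique ground state of $\mathcal H$. ∎

At half filling, the prepared state has energy $-\frac12\sum_{j\text{ odd}}\omega_j$. Two limits provide checks.

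For $L=2$, $4\mathcal H$ is the dimer of Ref. [5], with hopping $-1$ and interaction $U'=4U$. We recover its ground energy $-\frac12\sqrt{16+U'^2}$.

For $L\to\infty$, the energy per site is $-\frac14-\frac{U^2}{12}$ for $U\le1$ and $-\frac U4-\frac1{12U}$ for $U\ge1$. This is the result of Ref. [11], with its Mott transition at $U=1$. The circuit length $p_L$ is the same in the metal, in the insulator and at the transition.

## IV. Conclusion

We have given an exact fixed-depth algorithm of polynomial cost for the Green's function of a Hubbard ring of arbitrary length. It replaces the exponentially large Pauli decomposition by $O(L)$ physical layers. It also eliminates both variational steps of Ref. [5], namely the search for $K$ and the preparation of the ground state, and it covers driven systems.

The construction relies on the linear dispersion, so it does not extend to long nearest-neighbour chains. The lower bound concerns alternating circuits only, and the constant in the length $3p_L+1\approx19L$ for large $L$ has not been optimized. The operators $c_a$ lie outside the small algebra, so Eq. (4) does not itself give a classical algorithm for $G^R$. We make no claim of classical hardness.

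## Appendix: Proof of Lemma 2

**Step 1. The projectors.** We use Cherednik operators, as in the Haldane–Shastry chain [22]. Represent each site by exactly one auxiliary particle: a boson $b$ if it is doubly occupied, a fermion $f_\sigma$ if singly occupied, or a boson $e$ if empty. With $\sigma=\pm1$,

$$c^\dagger_{r\sigma}=f^\dagger_{r\sigma}e_r+\sigma b_r^\dagger f_{r,-\sigma},$$

and

$$Z=\sum_{r\ne s,\sigma}T_{rs}\left(f^\dagger_{r\sigma}f_{s\sigma}e_s^\dagger e_r-f^\dagger_{s\sigma}f_{r\sigma}b_r^\dagger b_s\right).$$

In first quantization, list the $L$ particles in three blocks, in the order $b,f,e$. Their coordinates $(z_1,\dots,z_L)$ run over the permutations of the $L$th roots of unity. Let $\Pi_{ik}$ exchange $z_i$ and $z_k$, and define the Hermitian operators

$$Y_i=\sum_{k\ne i}\frac{z_{\max(i,k)}}{z_i-z_k}\,\Pi_{ik}.$$

In the sum of $Y_i$ over the $f$ block, the terms within that block cancel in pairs. The remaining terms give $LZ=\sum_{i\in f}Y_i$.

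On our set of coordinates, $\sum_{k\ne i}z_i/(z_i-z_k)=(L-1)/2$. Hence $Y_i=-\xi_i-(L-1)/2$, where

$$\xi_i=\sum_{k\ne i}\frac{z_{\max(i,k)}}{z_i-z_k}(1-\Pi_{ik})+1-i$$

is the Cherednik operator at Jack parameter zero. We use the following standard properties of its action on polynomials [23].

1. The $\xi_i$ commute and are simultaneously triangular on monomials. Each joint eigenvalue is a permutation of $(0,-1,\dots,1-L)$.
2. A symmetric polynomial in the $\xi_i$ of a block of consecutive indices commutes with permutations inside that block and inside any disjoint block of consecutive indices.
3. For $(\Phi\psi)(z)=z_L\psi(z_L,z_1,\dots,z_{L-1})$, one has $\xi_i\Phi=\Phi\xi_{i+1}$ when $i<L$.

Every function on our finite coordinate set is the restriction of a polynomial, so these properties carry over. The joint eigenvalues of the $Y_i/L$ are thus permutations of $(\varepsilon_1,\dots,\varepsilon_L)$.

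Let $\nu_m$ project onto the states in which $\varepsilon_m$ occurs among the values in the $f$ block. By property 2, it preserves the exchange symmetry of physical wave functions. Equation (5) follows, since $\sum_m\nu_m$ counts the singly occupied sites.

**Step 2. Generators with simple action.** Define

$$P_\sigma=\sum_rf^\dagger_{r\sigma}e_r,\qquad Q_\sigma=\sum_rb_r^\dagger f_{r\sigma},\qquad \Lambda=\sum_r\zeta_re_r^\dagger b_r .$$

The operator $P_\sigma^\dagger$ moves the last $f$ particle into the $e$ block and symmetrizes that block. Likewise, $Q_\sigma$ moves the first $f$ particle into the $b$ block. By property 2, neither symmetrization changes the set of $Y$ values of the remaining $f$ particles. Suppressing spin indices, we obtain $P=\sum_mP_m$ and $Q=\sum_mQ_m$ with

$$[\nu_l,P_m]=\delta_{lm}P_m,\qquad [\nu_l,Q_m]=-\delta_{lm}Q_m .$$

By Eq. (5), their eigenvalues under $(\mathrm{ad}\,D,\mathrm{ad}\,Z)$ are

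$$
P_m:\ \left(-\tfrac12,\ \varepsilon_m\right),\qquad Q_m:\ \left(\tfrac12,\ -\varepsilon_m\right).
\tag{11}
$$

Up to normalization, $\Lambda$ is $\Phi$ followed by symmetrization of the $e$ block. It commutes with every $\nu_m$ by properties 2 and 3. It also commutes with $D$ and $T$, since it removes a doubly occupied site and equals $\sum_ma_{m\downarrow}a_{L+1-m,\uparrow}$.

These operators and their adjoints generate the full operator algebra. To see this, insert $\zeta_r^n$ into the sums for $P_\sigma^\dagger$ and $Q_\sigma$, and call the results $P^\dagger_\sigma[n]$ and $Q_\sigma[n]$. Then

$$[\Lambda,Q_\sigma[n]]=P_\sigma^\dagger[n+1],\qquad [\{Q_\sigma,P_\sigma\},P_\sigma^\dagger[n]]=Q_\sigma[n].$$

Induction gives all $n\ge0$. Fourier inversion and taking adjoints then give every $c_{r\sigma}$.

**Step 3. The lowest mode consists of doublets and singlets.** Rotate each spin of Lemma 1 about axis 2, so that $T=\tau+\sum_x\tilde S_x^3$. On operators, with the Hilbert–Schmidt inner product, $\mathrm{ad}\,D=\mathcal D_0+\mathcal D_++\mathcal D_-$, where

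$$\mathcal D_0=\mathrm{ad}\Big(d+\sum_xx\tilde S^3_x\Big),\qquad \mathcal D_\pm=\sum_x\mathcal D^x_\pm,\qquad \mathcal D_\pm^x=-\tfrac12\sqrt{1-x^2}\;\mathrm{ad}\,\tilde S_x^\pm .$$

The operator $\mathcal C=[\mathcal D_+,\mathcal D_-]=\frac12\sum_x(1-x^2)\,\mathrm{ad}\,\tilde S_x^3$ commutes with $\mathcal D_0$.

Take $c=a^\dagger_{1\sigma}=L^{-1/2}(P_\sigma+\sigma Q_{-\sigma})$, whose $\mathrm{ad}\,T$ eigenvalue is $\varepsilon_1$. A cubic term $a^\dagger_{m_1}a^\dagger_{m_2}a_{m_3}$ of $[D,c]$ has $m_1+m_2-m_3\in\{1,L+1\}$. Hence $\mathcal D_-c=0$.

By Eq. (11), $(\mathrm{ad}\,D)^2c=c/4$. Sorting this identity by the eigenvalue of $\mathrm{ad}\,T$ gives

$$
\mathcal D_-\mathcal D_0c=0,\qquad \mathcal Cc=\left(\mathcal D_0^2-\tfrac14\right)c,\qquad (\mathcal D_0\mathcal D_++\mathcal D_+\mathcal D_0)c=0 .
\tag{12}
$$

Write $c=\sum_\mu c_\mu$ with $\mathcal D_0c_\mu=\mu c_\mu$. Then $\mathcal Cc_\mu=(\mu^2-\frac14)c_\mu$.

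The vector $\mathcal D_-^xc_\mu$ has $(\mathcal D_0,\mathcal C)$ eigenvalues $(\mu-x,\ \mu^2+x^2/2-3/4)$. At most two pairs $(x,\mu)$ share these eigenvalues, and two such pairs have different $\mu$. The equations $\mathcal D_-c=\mathcal D_-\mathcal D_0c=0$ therefore force every $\mathcal D_-^xc_\mu$ to vanish.

It follows that the vectors $\mathcal D_+^xc_\mu$ are mutually orthogonal. The last equation in (12) then gives $(2\mu+x)\mathcal D_+^xc_\mu=0$. Thus $c_\mu$ commutes with every spin except possibly the one with $x=-2\mu$. Its $\mathcal C$ eigenvalue leaves two possibilities for $c_\mu\ne0$.

- It commutes with all spins, and $\mu=\pm\frac12$. Its $(\mathrm{ad}\,D,\mathrm{ad}\,Z)$ eigenvalues are $(\mu,\varepsilon_1)$.
- It is the lowest member of a spin-$\frac12$ doublet for $\tilde{\mathbf S}_x$, with $x=-2\mu$. On this doublet, $\mathrm{ad}\,\tau=\varepsilon_1+\frac12=\frac1{2L}$ and $\mathrm{ad}\,d=\mu+\frac x2=0$. Its two $S^3_x$ components are nonzero and have $(\mathrm{ad}\,D,\mathrm{ad}\,Z)$ eigenvalues $\left(\pm\frac12,\ \frac1{2L}\pm\frac x2\right)$.

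Now compare with Eq. (11). The operators $P_1$ and $Q_L$ commute with all spins. For $1\le j<L$, the pair $(P_{j+1},Q_j)$ either vanishes or is a doublet for the spin $x_j$ that commutes with the other spins. Among the $P_m$, the $Q_m$ and their adjoints, the only possible nonzero commutators with any $E_x$ are therefore

$$
[E_{x_j},P_{j+1}]\propto Q_j,\qquad [E_{x_j},Q_j^\dagger]\propto P_{j+1}^\dagger .
\tag{13}
$$

**Step 4. The selection rule.** Fix $x$ and $m$. Put $\kappa=1$ if $x=x_j$ and $m\in\{j,j+1\}$ for some $1\le j<L$, and put $\kappa=0$ otherwise. Define

$$X=[\nu_m,E_x]+\kappa E_x.$$

In both relations (13), commutation with $E_x$ lowers the $\mathrm{ad}\,\nu_m$ eigenvalue by exactly $\kappa$. By the Jacobi identity, $X$ commutes with all $P_l$, $Q_l$ and their adjoints. It also commutes with $\Lambda$ and $\Lambda^\dagger$, because $E_x$ lies in the algebra generated by $T$ and $D$.

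By Step 2, $X$ is a scalar. Since $[D,X]=X$, it is zero, which proves Eq. (6). If $x$ were not one of the $x_j$, then $E_x$ would commute with every $\nu_m$ and hence with $D$. This contradicts $[D,E_x]=E_x\ne0$. ∎

## References

[1] G. H. Low and I. L. Chuang, Phys. Rev. Lett. **118**, 010501 (2017).

[2] S. Endo, I. Kurata and Y. O. Nakagawa, Phys. Rev. Research **2**, 033281 (2020).

[3] E. Kökcü et al., Phys. Rev. Lett. **129**, 070501 (2022).

[4] T. Steckmann et al., Phys. Rev. Research **5**, 023198 (2023).

[5] L. Wan, J. Liu and J. Yang, arXiv:2509.09248.

[6] O. Alsheikh, E. Kökcü, B. N. Bakalov and A. F. Kemper, arXiv:2512.06070.

[7] Y. Hidaka et al., arXiv:2502.04620, Theorem III.1.

[8] W. Lee, S. Pilatowsky-Cameo and S. Choi, arXiv:2609.26885.

[9] Y. Atia and D. Aharonov, arXiv:1610.09619; S. Gu, R. D. Somma and B. Şahinoğlu, arXiv:2105.07304.

[10] B. Pozsgay, arXiv:2612.37507.

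[11] F. Gebhard and A. E. Ruckenstein, Phys. Rev. Lett. **68**, 244 (1992); F. Gebhard, A. Girndt and A. E. Ruckenstein, Phys. Rev. B **49**, 10926 (1994).

[12] L. Dolan and M. Grady, Phys. Rev. D **25**, 1587 (1982).

[13] B. Davies, J. Phys. A **23**, 2245 (1990); E. Date and S.-S. Roan, J. Phys. A **33**, 3275 (2000).

[14] V. M. Bastidas, S. Zeytinoğlu, Z. M. Rossi, I. L. Chuang and W. J. Munro, arXiv:2309.04538.

[15] K. Marwaha, arXiv:2606.29562; U. Kol, M. Ben-Shahar, K. Sulimany and D. Englund, arXiv:2606.29687.

[16] E. J. Candès and C. Fernandez-Granda, Commun. Pure Appl. Math. **67**, 906 (2014); arXiv:1203.5871.

[17] A. Gilyén, Y. Su, G. H. Low and N. Wiebe, arXiv:1806.01838.

[18] I. D. Kivlichan et al., Phys. Rev. Lett. **120**, 110501 (2018).

[19] A. J. Ferris, Phys. Rev. Lett. **113**, 010401 (2014). For low-overhead qubit implementations, see N. Maskara et al., arXiv:2509.08898.

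[20] J. Haah, Quantum **3**, 190 (2019).

[21] R. Somma, G. Ortiz, J. E. Gubernatis, E. Knill and R. Laflamme, Phys. Rev. A **65**, 042323 (2002).

[22] D. Bernard, M. Gaudin, F. D. M. Haldane and V. Pasquier, J. Phys. A **26**, 5219 (1993).

[23] F. Knop and S. Sahi, Invent. Math. **128**, 9 (1997); T. H. Baker and P. J. Forrester, Duke Math. J. **95**, 1 (1998).
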